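# Classical correlations do not determine quantum order in two-dimensional frustrated Ising models

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct periodic, planar, fully frustrated Ising lattices with exchanges of equal strength whose ground state is unique, gapped and short-range correlated in every transverse field. This proves that disorder by disorder occurs in two dimensions, a scenario so far supported by numerics and approximate theories of the kagome lattice. The classical ground states of our lattices reproduce the square-lattice Ising model with any rational ferromagnetic bond weights, so they can be disordered, critical or ordered. The last two cases refute a proposed sufficient condition for quantum ordering. For every choice of weights we also construct a companion lattice with the same classical correlations that orders in every weak field.

---

A classical frustrated magnet at zero temperature averages over its ground states with equal weights. A transverse field, however weak, replaces this average by a particular superposition. The classical average is often known exactly and the superposition almost never is, so one would like to infer the second from the first.

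Moessner, Sondhi and Chandra [1,2] studied this question for

$$H=-J\sum_{\langle ij\rangle}s_{ij}\,\sigma^z_i\sigma^z_j-\Gamma\sum_i\sigma^x_i ,\qquad s_{ij}=\pm1, \tag{1}$$

on periodic lattices with frustrated plaquettes. We call a planar lattice *fully frustrated* if $\prod s_{ij}=-1$ around every face. Two of their conclusions concern us. First, they proposed that quantum order by disorder [3] follows whenever

$$I=\sum_j\langle\sigma^z_0\sigma^z_j\rangle_{\rm cl}^2 \tag{2}$$

diverges, the average being over classical ground states. Second, they gave Monte Carlo evidence that the kagome antiferromagnet is a paramagnet at all $\Gamma>0$. This is the "disorder by disorder" anticipated by Fazekas and Anderson [4].

The second conclusion has since been supported by a gauge-theory analysis [5], and by series expansions with exact diagonalization [6]. The same behaviour has been reported in one dimension, for the sawtooth and diamond chains [7,8]. We know of no proof for any two-dimensional model of the form (1), and of no counterexample to the criterion. The difficulty is that all bonds have equal strength, so no coupling is small over the whole range of $\Gamma/J$. Here we supply both.

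**Theorem.** *Let $x_1,x_2>1$ be rational. There are two periodic, planar, fully frustrated lattices $\mathcal P$ and $\mathcal O$, each containing a square array of distinguished spins called hubs, with the following properties on all large tori of $L\times L$ unit cells.*

*(a) At $\Gamma=0$ both have extensive entropy. Under the uniform measure on ground states, the hubs of either lattice are distributed exactly as the square-lattice Ising ferromagnet with couplings $e^{2K_1}=x_1$, $e^{2K_2}=x_2$.*

*(b) On $\mathcal P$, for every $\Gamma>0$, the ground state is unique and the gap is at least $g_0\Gamma\min(1,\Gamma/J)^{\nu}$. As $L\to\infty$ the ground state converges to a state $\omega$ with*

$$|\omega(\mathcal A\mathcal B)-\omega(\mathcal A)\omega(\mathcal B)|\le C^{|X|+|X'|}e^{-{\rm dist}(X,X')/\xi}\|\mathcal A\|\|\mathcal B\| \tag{3}$$

*for all observables on disjoint finite sets of cells $X,X'$. The positive constants $g_0,\nu,C,\xi$ do not depend on $\Gamma$ or $L$.*

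*(c) On $\mathcal O$, the ground state has $\langle\sigma^z_u\sigma^z_v\rangle\ge\frac12$ for all hubs $u,v$ and all $0<\Gamma\le\Gamma_0$. Here $\Gamma_0/J>0$ is a universal constant.*

The ferromagnet in (a) is critical when $(x_1-1)(x_2-1)=2$. Its known correlations [9] give the following six cases.

| $(x_1,x_2)$ | Classical hub correlations | $I$ | $\mathcal P$, all $\Gamma>0$ | $\mathcal O$, weak field |
|---|---|---|---|---|
| $(2,2)$ | exponential decay | finite | paramagnet | ordered |
| $(2,3)$ | $\asymp r^{-1/4}$ | $\infty$ | paramagnet | ordered |
| $(3,3)$ | long-range order | $\infty$ | paramagnet | ordered |

The first row for $\mathcal P$ is disorder by disorder. In the other two rows $I$ diverges, yet by (3) no local observable has long-range order at any field.

The construction uses decoration in the manner of Syozi and Fisher [10], and a local exchange symmetry of the kind familiar from diamond-decorated magnets [11]. Its main ingredient is that entropy and the transverse field value a frustrated path differently. A path of $k$ bonds contributes $\ln k$ to the entropy, while its quantum energy saturates as $k$ grows. We can therefore adjust the two independently.

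**General considerations:** We use three tools.

*Positivity.* By the Perron–Frobenius theorem, any finite transverse-field Ising system has a unique ground state $\psi>0$ in the $\sigma^z$ basis. If its energy is $E$, then for real $f$

$$\langle\psi f,(H-E)\psi f\rangle=\Gamma\sum_{\{\sigma,\sigma^i\}}\psi(\sigma)\psi(\sigma^i)\,[f(\sigma)-f(\sigma^i)]^2 . \tag{4}$$

The sum runs over pairs of configurations that differ by one flip. Call a positive function *$\rho$-regular* if any single flip changes it by a factor of at most $\rho$.

**Lemma 1.** *Suppose the longitudinal field on each spin never exceeds $b$ in modulus, and put $\rho=1+2b/\Gamma$. Then $e^{-tH}$ preserves $\rho$-regularity. In particular $\psi$ is $\rho$-regular.*

*Proof.* Fix a spin $i$ and write $H=H_i+H'$, where $H_i=-\Gamma\sigma^x_i-h\sigma^z_i$ contains all terms involving $i$. The matrix $e^{-tH'}$ is nonnegative and does not act on $i$, so it preserves the inequalities $f(\sigma^i)\le\rho f(\sigma)$. Under $e^{-tH_i}$, with the other spins fixed, the ratio $w=f(+)/f(-)$ obeys $\dot w=\Gamma(1-w^2)+2hw$. This is negative at $w=\rho$, and the same holds for $1/w$. Apply Trotter's formula. For the last claim, start from $f=1$ and let $t\to\infty$. ∎

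*Stability.* We use Theorem 1 of Yarotsky [12] in the following form. Give each cell $r$ of the torus a finite-dimensional space with a reference vector, and let $n_r$ project onto the orthogonal complement of that vector.

**Stability theorem.** *For each interaction range there is $\varepsilon\in(0,1]$ with the following property. Let $\sum_r(k_r+\phi_r)$ be translation invariant and of that range. Suppose that the $k_r$ are diagonal in a product basis containing the product reference vector, that they annihilate this vector, and that*

$$k_r\ge n_r,\qquad \pm\phi_r\le\varepsilon(k_r+1).$$

*Then the ground state is unique, has a gap bounded below independently of $L$, and converges to a state obeying (3).*

To obtain the normalization of Ref. [12], let $\Lambda_0$ be the interaction range and set $h_r=2|\Lambda_0|(k_r-\frac12n_r)+\sum_{r'\in r+\Lambda_0}n_{r'}$. Then $\sum h_r=2|\Lambda_0|\sum k_r$ and $h_r\ge|\Lambda_0|k_r+\sum_{r'\in r+\Lambda_0} n_{r'}$. The cluster expansion in Sec. 2 of Ref. [12] gives a gap and decay constants that depend only on the range. In particular they do not depend on the dimension of a cell's Hilbert space.

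*Strands.* A strand is a small graph joining two spins $c,c'$, called pivots. We use three kinds.

- $F_k$ is a path of $k\ge2$ ferromagnetic bonds.
- $A_k$ is the same path with its first bond antiferromagnetic.
- The spacer $S$ consists of two cells of the frustrated diamond chain [8]. It has five interior spins and exchange energy
$$-J[\alpha(c+\mu)+\beta(c-\mu)+\alpha'(c'+\mu)+\beta'(c'-\mu)].$$

Freeze the pivots and keep the transverse field on the interior spins. The path $F_k$ is frustrated when $c\ne c'$, and $A_k$ is frustrated when $c=c'$. A frustrated path has $k$ classical ground states and an unfrustrated path has one. Let $\delta_k$ be the difference between the frustrated and unfrustrated quantum ground-state energies.

The spacer is invariant under $(c,\alpha,\beta)\to(-c,-\beta,-\alpha)$, and likewise for the primed spins. Its spectrum and its classical degeneracy are therefore independent of the pivots.

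**Lemma 2.** *(i) $2\max(J-\Gamma,0)\le\delta_k\le2J$.*

*(ii) $\delta_2+\delta_{200}-2\delta_{20}\ge\frac1{10}\min(\Gamma,J^2/\Gamma)$.*

*(iii) For any finite list of strands there is $c_0\in(0,1]$ such that each strand, with its pivots frozen, has a gap of at least $c_0\Gamma$ for all $\Gamma>0$.*

*Proof.* In bond variables a path is the open chain $-J\sum_{j=1}^k\tau^z_j-\Gamma\sum_{j<k}\tau^x_j\tau^x_{j+1}$. The unfrustrated and frustrated cases are the sectors $\prod\tau^z_j=+1$ and $-1$. Put $t=\Gamma/J$. The free-fermion energies of the chain [13] are $2J$ times the singular values of the $k\times k$ matrix with $1$ on the diagonal and $t$ on the superdiagonal. This matrix is invertible for all $t$, so the fermion vacuum stays in the sector $+1$. Hence $\delta_k=2J\varsigma_k$, where $\varsigma_k$ is the smallest singular value.

The triangle inequality gives $\varsigma_k\ge1-t$, and testing on the first basis vector gives $\varsigma_k\le1$. This proves (i).

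For (ii), note that $\varsigma_2=\frac12(\sqrt{4+t^2}-t)$. If $t\le1$, the test vector with entries $(-1)^j$ gives

$$\varsigma_k^2\le(1-t)^2+t(2-t)/k\le\big(1-t+t/\sqrt k\big)^2 .$$

With $\varsigma_2\ge1-t/2$ and $\varsigma_{200}\ge1-t$ we obtain

$$\varsigma_2+\varsigma_{200}-2\varsigma_{20}\ge t\big(\tfrac12-2/\sqrt{20}\big)>t/20 .$$

If $t\ge1$, the vector with entries $(-t)^{-j}$ gives $\varsigma_k\le1/(t\sqrt{k-1})$. Since $\varsigma_2\ge0.6/t$, we get $\varsigma_2-2\varsigma_{20}>1/(20t)$.

For (iii), the gap divided by $\Gamma$ is positive and continuous in $t\in(0,\infty)$, and it tends to $2$ as $t\to\infty$. As $t\to0$ it diverges if the classical ground state is unique. Otherwise it tends to the gap at the top of the spectrum of the single-flip adjacency matrix on classical ground states. That gap is positive if the ground states are connected by single flips. On a frustrated path they are, because the broken bond hops. On the spacer, one spin of each diamond is free, so one can reach $\alpha=\beta=c$, $\alpha'=\beta'=c'$, where $\mu$ flips at no cost. ∎

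**The two lattices: One classical ensemble.** Place the hubs on a triangular lattice and replace each edge $uv$ by a *link*. A link has two pivots $c,c'$, each bonded to both hubs. The bonds to $u$ have sign $+$, and the bonds to $v$ have a common sign $s_e$. Strands run side by side from $c$ to $c'$ inside the quadrilateral $ucvc'$:

```
        ______ c ______
       /   /   |   \   \
      u   A    F ... A   v
       \   \   |   /   /
        ------ c'------
```

Links in two of the lattice directions are *active* and have $s_e=+1$. They form a square lattice. Links in the third direction are *idle* and have $s_e=-1$.

For active direction $i$, choose integers $p,q\ge2$ with $x_i=1+2p/q$. Let $N$ be a large integer, fixed below. Listed from $u$ to $v$, the strands are

$$\begin{aligned}
\text{active link of }\mathcal P:&\quad (A_2F_{20}A_{200}F_{20})^N\,A_2\,S\,A_2\,F_q\,A_p,\\
\text{active link of }\mathcal O:&\quad (A_{20}F_2A_{20}F_{200})^N\,A_2\,S\,A_2\,F_q\,A_p,\\
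\text{idle link of either}:&\quad (A_2F_{20}A_{200}F_{20})^N\,A_2\,S\,A_2\,F_2\,A_2\,S\,A_2 .
\end{aligned}$$

Every face is frustrated. The product of signs is $+$ along $cuc'$, along $cvc'$, along an $F$ path and along either side of a spacer. It is $-$ along an $A$ path. These signs alternate across a link, so the faces between strands are frustrated. The two diamonds of a spacer are frustrated by construction. Each remaining face comes from a triangle of hubs and has sign $\prod s_e=-1$.

Call a link *open* if $c\ne c'$ and *closed* if $c=c'$. It couples to its hubs through

$$V_e=-J(\sigma^z_c+\sigma^z_{c'})(\sigma^z_u+s_e\sigma^z_v),$$

which vanishes when the link is open.

*Proof of (a).* Fix the hubs and count the broken bonds of a link. We omit the spacers, which contribute the same in all cases. Let $n_F$ and $n_A$ be the numbers of $F$ and $A$ paths.

An open link breaks at least $n_F+2$ bonds, and attains this value for any hubs. A closed link breaks at least $n_A$ bonds. It attains that value only if all four hub bonds are satisfied.

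For an idle link $n_A=n_F+3$. It is therefore always open, with a degeneracy independent of the hubs.

For an active link $n_A=n_F+2$. Its minimum energy is again independent of the hubs, but parallel hubs admit closed ground states as well as open ones. Up to a common factor, there are $2\prod_Fk$ open and $\prod_Ak$ closed ground states, the products running over path lengths. Since $2\cdot200=20^2$, the $N$ repeated groups cancel from the ratio. Parallel hubs thus have relative weight $1+4p/(2q)=x_i$ on both lattices.

Every link has several ground states, so the entropy is extensive. ∎

**Lattice $\mathcal P$: Disorder from order, criticality and disorder.** Let $B_e$ be the sum of the strand Hamiltonians of link $e$. It commutes with $\sigma^z_c$ and $\sigma^z_{c'}$, and

$$H=\sum_e\big[B_e+V_e-\Gamma(\sigma^x_c+\sigma^x_{c'})\big]-\Gamma\sum_v\sigma^x_v .$$

Write $E_{\rm op}$ and $E_{\rm cl}$ for the lowest eigenvalues of $B_e$ on open and closed states. Then $E_{\rm cl}-E_{\rm op}=\sum_A\delta_k-\sum_F\delta_k$. By Lemma 2, every link of $\mathcal P$ satisfies

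$$E_{\rm cl}-E_{\rm op}-4J\ge\frac N{10}\min(\Gamma,J^2/\Gamma)-6\Gamma . \tag{5}$$

So the field favours open links, whatever the entropy prefers.

Take $c_0$ from Lemma 2(iii) for the strands in use, and $\varepsilon$ from the stability theorem for interactions of range two cells. Set

$$\kappa=(6/c_0\varepsilon)^2,\qquad\lambda=10(\kappa+6),\qquad\Gamma_*=J\sqrt{N/\lambda},$$

and require $N\ge\lambda$. The constants $\kappa$ and $\lambda$ do not depend on $N$. For $\Gamma\le\Gamma_*$ the right side of (5) is at least $\kappa\Gamma$. We treat this range first.

*A local symmetry.* Let $M_e$ reflect link $e$, exchanging $c$ with $c'$ and reversing every strand, and then flip the interior spins of its $A$ paths. This involution fixes the hubs and commutes with $B_e$, $V_e$ and $H$. It permutes the basis configurations, so $M_e\psi=\psi$. The $M_e$ commute with each other, and we may classify eigenstates by them.

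Suppose an eigenstate $\psi f$ is odd under some $M_e$. Then

$$4\sum_\sigma\psi(\sigma)^2f(\sigma)^2=\sum_\sigma\psi(\sigma)^2[f(\sigma)-f(M_e\sigma)]^2 .$$

If the link has $D$ spins, join $\sigma$ to $M_e\sigma$ by at most $D$ flips inside the link. Each pair of configurations is used by at most $2^D$ of these paths. By Lemma 1, $\psi$ is $\rho$-regular with $\rho=1+2z_{\max}J/\Gamma$, where $z_{\max}$ is the largest coordination number. The Cauchy–Schwarz inequality and (4) then show that the excitation energy is at least

$$4\Gamma\big/\big(D\,2^D\rho^{2D}\big). \tag{6}$$

This bound is independent of $L$. It remains to treat the sector in which every $M_e=1$.

*Fields $\Gamma\le\Gamma_*$.* Restrict each link to its even subspace. Let $Q_e$ project onto closed states, and put $R_e=B_e+V_e-E_{\rm op}$.

The symmetry $M_e$ exchanges the two open pivot configurations. Even open states therefore correspond one to one with strand states at $(c,c')=(+,-)$. Among them $R_e$ has a unique zero vector $\Omega_e$ and a gap of at least $c_0\Gamma$. Using (5) and $\|V_e\|\le4J$ on closed states, we obtain

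$$R_e\ge c_0\Gamma\,(1-|\Omega_e\rangle\langle\Omega_e|),\qquad R_e\ge\kappa\Gamma Q_e . \tag{7}$$

We cannot treat $V_e$ as a perturbation, since $J/\Gamma$ may be arbitrarily large. Nor does it commute with the field on the hubs. A change of basis removes this conflict.

Let $\bar Q_v$ project onto states in which at least one of the six links at $v$ is closed. Let $U_v$ act on hub $v$ as the Hadamard matrix when $\bar Q_v=0$, and as the identity otherwise. The $U_v$ are commuting involutions. Their product $U$ commutes with every $M_e$ and $Q_e$. It also commutes with every $R_e$, because $R_e$ acts on its hubs only when the link is closed.

Take as cell $r$ one hub and three links. Up to a constant, $UHU=\sum_r(k_r+\phi_r)$, with

$$k_r=\Gamma(1-\sigma^z_r)+\sum_{e\in r}R_e,$$

$$\sum_r\phi_r=-\Gamma\sum_v\bar Q_v(\sigma^x_v-\sigma^z_v)-\Gamma\sum_eT_e,\qquad T_e=U(\sigma^x_c+\sigma^x_{c'})U .$$

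Use the $\sigma^z$ basis on the hubs, and on each link a joint eigenbasis of $B_e$ and $\sigma^z_c+\sigma^z_{c'}$. Every $k_r$ is diagonal in this product basis. Take as reference vector an up hub with all three links in $\Omega_e$. By (7), $k_r\ge c_0\Gamma n_r$.

To define and bound $\phi_r$, order the links at each hub. Split $\bar Q_v$ into six projectors according to which link is the first closed one, and assign each term to the cell of that link. Each link receives two such terms. Each term is bounded above and below by $\pm\sqrt2\,\Gamma Q_e$, and $\Gamma Q_e\le R_e/\kappa$.

Assign $T_e$ to the cell of $e$. It has norm at most $2$ and exchanges open and closed states. Hence

$$|\langle\chi,T_e\chi\rangle|\le4\|Q_e\chi\|\|\chi\|\le2\kappa^{1/2}\|Q_e\chi\|^2+2\kappa^{-1/2}\|\chi\|^2 .$$

Combining these bounds with (7) gives

$$\pm\phi_r\le6\kappa^{-1/2}(k_r+\Gamma).$$

After division by $c_0\Gamma$, the stability theorem applies. The even sector has a gap of at least a constant times $\Gamma$. With (6), this proves the gap in (b) for $\Gamma\le\Gamma_*$.

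Convergence and (3) extend to observables that do not commute with the $M_e$. Since $\psi$ is even, we may compress each observable to the even subspace of its own cells without changing any expectation in (3). Conjugation by $U$ enlarges supports only by a bounded distance.

*Fields $\Gamma\ge\Gamma_*$.* Now $V_e$ is small compared with $\Gamma$, but an isolated link is not a weakly coupled system. Each pivot has of order $N$ neighbours, and near $\Gamma_*$ their combined effect is comparable to $\Gamma$. We need a gap for the link that is uniform in $N$. The proof adapts an idea used for Poincaré inequalities of mixtures [14].

**Lemma 3.** *Let $G=B_e-\Gamma(\sigma^x_c+\sigma^x_{c'})$ describe a link with $n$ strands, each of at most $d$ interior spins. If $\Gamma\ge J$ and $nJ^2\le11\lambda\Gamma^2$, then $G$ has a gap of at least $c_1\Gamma$, where $c_1\in(0,1]$ depends only on $\lambda$ and $d$.*

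*Proof.* Constants $C$ below depend only on $\lambda$ and $d$. Put $\eta=J/\Gamma$ and $\rho=1+8\eta$. Let $z=(c,c')$, let $y=(y_1,\dots,y_n)$ list the strand configurations, and let $\langle\cdot\rangle$ be the uniform average over $y$. The exchange energy is $W_z=\sum_jW_{z,j}(y_j)$, with $|W_{z,j}|\le CJ$ and $\langle W_{z,j}\rangle=0$.

Let $\mathcal C$ be the cone of positive mixtures of products $\prod_jg_j(y_j)$ with $\rho$-regular factors. Together with zero it is closed. Strand spins have at most four neighbours, so by Lemma 1 the evolution $e^{-tB_e}$ preserves $\mathcal C$ at each fixed $z$. The pivot fields mix different $z$ with nonnegative coefficients. By Trotter's formula, each component $\psi_z(y)$ of the ground state of $G$ lies in $\mathcal C$.

Consider a product $g=\prod_jg_j$ with $\rho^2$-regular factors and $\langle g_j\rangle=1$. Then $|g_j-1|\le C\eta$ and $1/g_j\le C$. Both $\langle g_j^2\rangle=1+\langle(g_j-1)^2\rangle$ and $\langle1/g_j\rangle=1+\langle(g_j-1)^2/g_j\rangle$ are at most $1+C\eta^2$. Also $\langle W_{z,j}g_j\rangle=\langle W_{z,j}(g_j-1)\rangle$. Since $n\eta^2\le11\lambda$,

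$$\langle g^2\rangle\le C,\qquad\langle1/g\rangle\le C,\qquad|\langle W_zg\rangle|\le CnJ\eta\le C\Gamma . \tag{8}$$

Each factor of $g$ is comparable to the uniform density on a cube of dimension at most $d$. Tensorization of variance therefore gives ${\rm Var}_gf\le C\sum_i\langle g(\nabla_if)^2\rangle$, where $\nabla_i$ is the change under a flip of strand spin $i$. By Cauchy–Schwarz, $(\langle gf\rangle-\langle f\rangle)^2\le\langle1/g\rangle{\rm Var}_gf$. Thus

$$\big\langle g\,(f-\langle f\rangle)^2\big\rangle\le C\sum_i\big\langle g\,(\nabla_if)^2\big\rangle . \tag{9}$$

This inequality is linear in $g$, so it holds for mixtures. In particular it holds for $g=\psi_z^2$.

Put $m_z=\langle\psi_z\rangle$. By convexity, (8) holds for $g=\psi_z/m_z$. Average the eigenvalue equation of $G$ over $y$. The result says that $\sum_{z'\sim z}m_{z'}/m_z$, summed over the two single pivot flips, equals a number independent of $z$ plus $\langle W_z\psi_z\rangle/(\Gamma m_z)$. The last term is bounded by $C$. Where $m_z$ is largest the sum is at most $2$, so it is at most $C$ for every $z$.

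All four $m_z$ are therefore comparable. Normalize the largest to $1$. Then $\langle\psi_z^2\rangle\le C$ and $\langle1/\psi_z\rangle\le C$. For $z'\sim z$ put $\zeta=\min(\psi_z,\psi_{z'})^2$. Jensen's inequality gives

$$\langle\zeta\rangle\ge\langle1/\psi_z+1/\psi_{z'}\rangle^{-2}\ge1/C .$$

Take any $f_z(y)$ and put $a_z=\langle f_z\rangle$. Write the right side of (4) as $\Gamma\mathcal E$, with sums over $y$ normalized as averages. By (9) and the regularity of $\psi_z$,

$$\langle\psi_z^2(f_z-a_z)^2\rangle\le C\mathcal E .$$

Since $\zeta$ is bounded by each of $\psi_z^2$, $\psi_z\psi_{z'}$ and $\psi_{z'}^2$,

$$\langle\zeta\rangle(a_z-a_{z'})^2\le3\big\langle\zeta\,[(a_z-f_z)^2+(f_z-f_{z'})^2+(f_{z'}-a_{z'})^2]\big\rangle\le C\mathcal E .$$

Hence $\sum_z\langle\psi_z^2(f_z-a_{++})^2\rangle\le C\mathcal E$. By (4) and the variational principle, the gap is at least $\Gamma/C$. ∎

Our links have $n\le4N+7\le11N$ strands, so Lemma 3 applies for all $\Gamma\ge\Gamma_*$. Work now in the full Hilbert space. Let $k_r$ be the sum of $\Gamma(1-\sigma^x_r)$ and the three operators $G$ of the cell, each with its ground-state energy subtracted. This acts on one cell and satisfies $k_r\ge c_1\Gamma n_r$. The remainder $\phi_r=\sum_{e\in r}V_e$ has norm at most $12J$.

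The stability theorem applies once $12J/(c_1\Gamma_*)\le\varepsilon$, that is, once

$$N\ge\lambda\,(12/c_1\varepsilon)^2 .$$

The right side is independent of $N$. With $N$ this large, the two ranges of field cover all $\Gamma>0$, and (b) is proved. ∎

**Lattice $\mathcal O$: Order from the same ensembles.** On $\mathcal O$ the repeated groups favour closed links. We use a Peierls argument based on exponential localization, an idea due to Fröhlich and Lieb [15]. See Ref. [16] for a recent quantum Peierls theory.

Let $\kappa_0>36$ be a universal constant, fixed below. Take $\Gamma\le\Gamma_0=J/\kappa_0$, and increase $N$ if necessary so that $N\ge10(\kappa_0+2)$.

Freeze the two hubs of a link and remove the field on its pivots. By (5), the lowest energy of an idle link is $E_{\rm op}$ for any hubs. For an active link it is $\min(E_{\rm op},E_{\rm cl}-4J)$ if the hubs are parallel, and $\min(E_{\rm op},E_{\rm cl})$ if they are not. Moreover,

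$$E_{\rm op}-E_{\rm cl}+4J=N(\delta_2+\delta_{200}-2\delta_{20})+[4J-2\delta_2-\delta_p+\delta_q].$$

By Lemma 2, the first term is at least $N\Gamma/10$ and the square bracket lies in $[-2\Gamma,6\Gamma]$. Antiparallel hubs therefore cost $\min(4J,E_{\rm op}-E_{\rm cl}+4J)$. For both active directions this cost lies in $[\Delta,\Delta+8\Gamma]$, for some $\Delta\ge\kappa_0\Gamma$.

Let $X$ be a set of hubs, and suppose $n\ge1$ active links have exactly one end in $X$. Each triangle containing a cut idle link contains a cut active link, so at most $n$ idle links are cut. Let $T$ be the transverse-field term on the pivots and end hubs of all cut links. Then $\|T\|\le8\Gamma n$.

The operator $H-T$ conserves the $\sigma^z$ values of these spins. For fixed values of the end hubs, it splits into independent parts: the inside of $X$, the outside, and the individual cut links. Its lowest energy in each such sector is at least the true ground-state energy $E_0$, because $T$ has zero expectation when these spins have definite values.

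Let $b$ count the cut active links whose hubs are antiparallel. Reversing all end hubs in $X$ leaves the inside and outside energies unchanged. It exchanges parallel and antiparallel cut links. Comparing the two sectors gives

$$H-T-E_0\ge\Delta b-(\Delta+8\Gamma)(n-b).$$

Let $\Pi_j$ project onto $b\ge j$. For $j\ge3n/4$ it follows that

$$\Pi_j(H-E_0)\Pi_j\ge(\kappa_0/2-10)\,\Gamma n\,\Pi_j .$$

A single flip changes $b$ by at most $4$. The eigenvalue equation therefore gives

$$\Pi_j(H-E_0)\Pi_j\psi=-\Pi_jT(\Pi_{j-4}-\Pi_j)\psi .$$

Thus $\|\Pi_j\psi\|\le\theta\|\Pi_{j-4}\psi\|$, with $\theta=16/(\kappa_0-20)<1$. Starting from $j=n$, we can iterate at least $n/16$ times. The probability that all $n$ cut active links have antiparallel hubs is at most $\theta^{n/8}$.

If $\sigma_u\ne\sigma_v$, the antiparallel active links contain a minimal cut separating $u$ from $v$ in the square lattice. Its dual is an edge-disjoint union of simple cycles. If one of these cycles is contractible, minimality makes it the whole cut, and it surrounds $u$ or $v$. There are at most $2n4^n$ such cycles of length $n$. Otherwise every cycle has length at least $L$, and there are at most $8^n(L^2)^{n/L}$ such cuts of size $n$.

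In total there are at most $C^n$ cuts of size $n$, with $C$ universal. Hence

$${\rm Prob}(\sigma_u\ne\sigma_v)\le\sum_{n\ge4}(C\theta^{1/8})^n\le\tfrac14$$

once $\kappa_0$ is large enough. This proves (c). ∎

In summary, classical disorder, criticality and order are each compatible both with quantum order in a weak field and with a quantum paramagnet at all fields. This holds even for planar, fully frustrated lattices with exchanges of a single strength. The expansion behind (2) concerns weakly coupled layers of a stacked classical magnet, and our results do not contradict it. What fails is the inference from that limit to order in the quantum model.

The theorem has limits. It does not settle the kagome antiferromagnet, and it does not affect the ordering of models with a height representation, such as the triangular lattice. The unit cells are large, and we have not computed $N$. At weak field the gap bound (6) is a high power of $\Gamma/J$ and relies on the exact symmetries $M_e$. Finally, the disordered state is a cooperative paramagnet in the sense of Ref. [1], and we claim no topological order.
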